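\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\E}{\mathbb{E}}\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RZ}{\mathbf{Z}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}\newcommand{\sR}{\mathsf R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Yamada--Watanabe criterion for rough systems]{Pathwise uniqueness for systems of rough SDEs:\\ the sharp Yamada--Watanabe criterion}
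\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study systems of rough stochastic differential equations with a fixed $\gamma$-H\"older driver, $\gamma\in(\frac13,\frac12]$, a smooth rough vector field, a Lipschitz drift, and a diagonal diffusion coefficient with modulus of continuity $\rho$. Without the rough term, pathwise uniqueness follows from the Yamada--Watanabe condition $\int_0\rho^{-2}=\infty$.

We prove that this criterion remains valid when the rough field is diagonal, affine or not. For a sufficiently irregular driver it is valid in no other case. Every non-diagonal field admits a Lipschitz drift and a diagonal diffusion coefficient, H\"older of every order below one, for which even uniqueness in law fails.

For general fields the criterion that replaces it is
\[
\int_0 r^{1-2\gamma}\rho(r)^{2\gamma-2}\dd r=\infty .
\]
This condition is necessary and sufficient for uniqueness in the class of progressively measurable coefficients. For deterministic continuous coefficients it is sharp up to an iterated logarithm. In both classes the threshold for $\rho(r)=r\log^a(1/r)$ is $a=1/(2-2\gamma)$.
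\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a deterministic rough path $\RZ=(Z,\ZZ)$ of H\"older regularity $\gamma\in(\frac13,\frac12]$ and a Brownian motion $B$. This paper concerns the system
\begin{equation}\label{eq:rsde}
\dd X^i_t=b_i(t,X_t)\dd t+\sigma_i(t,X_t)\cdot\dd B_t+f_i(X_t)\dd\RZ_t,\qquad i=1,\dots,n,
\end{equation}
in the framework of Friz, Hocquet and L\^e \cite{FHL}. It models particles which have their own noise and share a rough environment. The drift is Lipschitz and $f$ is smooth. The diffusion coefficient is \emph{diagonal}: its row $\sigma_i$ depends on $x_i$ alone, with a modulus of continuity $\rho$. The standard example is $\sqrt{|x_i|}$.

Huber \cite{Hub} proved weak existence for such systems, and showed that pathwise uniqueness then gives a strong solution. Pathwise uniqueness is left as a hypothesis there. According to \cite{Hub}, a companion paper verifies it on a class of affine fields and reduces it to one bound outside that class. Our aim is to decide which moduli $\rho$ guarantee it.

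\subsection*{The classical criterion, and what the rough term changes}

For $f=0$, Yamada and Watanabe \cite{YW} proved pathwise uniqueness under
\begin{equation}\label{eq:YW}
\int_0\rho(r)^{-2}\dd r=\infty .
\end{equation}
Their argument shows that the noise does not increase $\E|U|_1$, where $U$ is the difference of two solutions and $|\cdot|_1$ is the $\ell^1$ norm. A smooth rough term alone also separates solutions by at most a bounded factor. One might therefore expect \eqref{eq:YW} to suffice for \eqref{eq:rsde}. It does not, for the following heuristic reason.

Suppose that $|U|$ is of size $r$, and put $L=\rho(r)/r$. The noise acts on $U$ on the time scale $h=L^{-2}$. In that time an off-diagonal entry of $Df$ transfers a fraction $h^\gamma$ of one coordinate to another. Without noise these transfers cancel as $Z$ oscillates. The noise can destroy the cancellation, and their absolute values then add up. So $|U|_1$ can grow at the relative rate $h^{\gamma-1}=L^{2-2\gamma}$. Osgood's condition for this rate is
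\begin{equation}\label{eq:test}
\int_0\frac{\dd r}{r\,(\rho(r)/r)^{2-2\gamma}}=\int_0 r^{1-2\gamma}\rho(r)^{2\gamma-2}\dd r=\infty .
\end{equation}

\subsection*{Results}

We write $\rho_a$ for a concave modulus equal to $r\log^a(1/r)$ near $0$.

\begin{enumerate}[label=(\Alph*),leftmargin=2.4em]
\item \emph{Diagonal rough fields} (Theorem~\ref{thm:diag}). If each $f_i$ depends on $x_i$ alone, then \eqref{eq:YW} implies pathwise uniqueness. No affine structure, ellipticity or growth condition is needed. Together with \cite{Hub} this gives strong well-posedness for square-root systems with nonlinear rough fields (Corollary~\ref{cor:wp}).

\item \emph{Arbitrary rough fields} (Theorem~\ref{thm:test}). For every smooth $f$, condition \eqref{eq:test} implies pathwise uniqueness. Here $\sigma_i$ may also depend on the other coordinates in a Lipschitz way.

\item \emph{Sharpness} (Theorem~\ref{thm:non}). Let the driver oscillate on every interval, in the sense of Assumption~\ref{ass:rough}. For \emph{every} non-diagonal field which is linear or bounded and smooth, uniqueness in law fails for some Lipschitz $b$ and some diagonal $\sigma$ with a modulus $\rho_a$. Thus, among these fields, the classical criterion holds exactly for the diagonal ones.

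If two coordinates act on each other through $f$, and $Z$ oscillates at the exact order $\gamma$, then \eqref{eq:test} cannot be weakened. Whenever the integral converges, there is a counterexample with progressively measurable coefficients. There is one with deterministic continuous coefficients if it still converges with an extra factor $\log\log(1/r)$.
\end{enumerate}

The simplest instance of (C) is
\[
\dd X^1=\sigma_1(t,X^1)\dd B^1+X^2\dd Z,\qquad \dd X^2=\sigma_2(t,X^2)\dd B^2+X^1\dd Z,
\]
with $Z$ a Weierstrass function of exponent $\gamma$. Uniqueness holds for all $\sigma_1,\sigma_2$ with modulus $\rho_a$ if and only if $a\le1/(2-2\gamma)$. For a typical fractional Brownian path the critical exponent is $1/(2-2H)$. There is also a consequence for It\^o equations: once a linear common noise is added to a diagonal system, the critical modulus drops from about $\sqrt r$ to $r\log(1/r)$ (Corollary~\ref{cor:ito}).

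\subsection*{Relation to the literature}

The uniqueness theory of \cite{FHL} is for Lipschitz $\sigma$. We take the notion of solution from \cite{Hub}, whose two main theorems are used only in Corollary~\ref{cor:wp}. We know its companion paper only from the description in \cite{Hub}, and use nothing from it.

For It\^o systems with a general matrix $\sigma$, Watanabe and Yamada \cite{WY} proved uniqueness for the modulus $\rho_{1/2}$; see Swart \cite{Swa} for a counterexample in the plane. On the scale $\rho_a$, their condition is \eqref{eq:test} read at $\gamma=0$. Diagonal systems are treated in \cite{YW,GM}.

The closest precedent for (C) is due to Bergerhausen, Nikolaev and Pr\"omel \cite{BNP}. They construct a non-unique McKean--Vlasov equation whose diffusion coefficient is $\alpha$-H\"older in the state, $\frac12<\alpha<1$, and Lipschitz in the law. There too a H\"older noise amplifies a small Lipschitz perturbation. Their perturbation is Brownian and depends on an expectation, so that a speed-measure estimate and a fixed point apply. Ours is a deterministic rough signal multiplied by a random coordinate, and the amplification has to succeed with high probability at every scale. Other multiscale constructions of non-uniqueness appear in \cite{Bar,HR}.

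The flow transformation of \S\ref{sec:setting} is a known tool for rough SDEs \cite{CDFO,DFJS}. We include a short proof for the present notion of solution. The local time argument in (A) is Le Gall's \cite{LeG}, and the irregularity assumption on $Z$ is the H\"older roughness of Hairer and Pillai \cite{HP}. To our knowledge, the test \eqref{eq:test} and the dichotomy given by (A) and (C) are new.

\subsection*{Organisation}

\S\ref{sec:setting} contains the definitions and the flow transformation. Results (A) and (B) are proved in \S\ref{sec:uniq}, and (C) in \S\ref{sec:non}. \S\ref{sec:random} treats fractional and Brownian drivers.

\section{Setting}\label{sec:setting}

\subsection{The equation}\label{sub:eq}

Let $\RZ$ be a level-two $\gamma$-H\"older rough path on $[0,T]$ with values in $\R^{d'}$, not necessarily geometric. Let $B$ be a $d$-dimensional $(\mathcal F_t)$-Brownian motion, and let $f:\R^n\to\R^{n\times d'}$ have rows $f_i$. We write $\delta X_{s,t}=X_t-X_s$ and $\E_s=\E[\,\cdot\mid\mathcal F_s]$. The standard basis of $\R^n$ is $(e_i)$.

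A \emph{modulus} is a continuous, concave, non-decreasing function $\rho$ on $[0,\infty)$ which vanishes only at $0$. We put $L(r)=\rho(r)/r$. This function is non-increasing, and
\begin{equation}\label{eq:concave}
L(\eps)\min\{r,\eps\}\ \le\ \rho(r)\ \le\ L(\eps)(r+\eps)\qquad(r\ge0,\ \eps>0).
\end{equation}

\begin{assumption}[It\^o data]\label{ass:ito}
The coefficients $b$ and $\sigma$ are progressively measurable, and may depend on $\omega$. For every $R$ there is a deterministic $C_R$ such that, for $|x|,|y|\le R$,
\[
|b(t,x)|+|\sigma(t,x)|\le C_R,\qquad |b(t,x)-b(t,y)|\le C_R|x-y| .
\]
\end{assumption}

We impose one of the following conditions, for all $i$ and $|x|,|y|\le R$:
\begin{align}
|\sigma_i(t,x)-\sigma_i(t,y)|&\le C_R\,\rho(|x_i-y_i|),\label{eq:D}\\
|\sigma_i(t,x)-\sigma_i(t,y)|&\le C_R\big(\rho(|x_i-y_i|)+|x-y|\big).\label{eq:Dprime}
\end{align}

\begin{definition}[Solution; \cite{FHL,Hub}]\label{def:sol}
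For a continuous adapted process $X$, put
\begin{gather*}
S_t=\int_0^tb(r,X_r)\dd r+\int_0^t\sigma(r,X_r)\dd B_r,\\
J_{s,t}=\delta X_{s,t}-\delta S_{s,t}-f(X_s)\delta Z_{s,t}-(Df\,f)(X_s)\ZZ_{s,t}.
\end{gather*}
Then $X$ is an \emph{$L_m$-conditional solution} of \eqref{eq:rsde}, $m\ge2$, if each $J_{s,t}$ lies in $L_m$ and, uniformly as $t-s\to0$,
\begin{equation}\label{eq:moduli}
\|\E_sJ_{s,t}\|_{L_m}=o(t-s),\qquad \|J_{s,t}\|_{L_m}=o\big((t-s)^{1/2}\big).
\end{equation}
\emph{Pathwise uniqueness} means that two solutions on the same basis, with the same $B$ and the same initial value, are indistinguishable.
\end{definition}

We prove uniqueness in the largest of these classes, $m=2$, with no moment condition on $X$. The solutions in our counterexamples satisfy \eqref{eq:moduli} for every $m$, and their suprema have all moments. The filtration need not be right-continuous; It\^o calculus is carried out on its usual augmentation.

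\subsection{The flow}

We call $f$ \emph{admissible} if it is linear or belongs to $C^6_b$.

\begin{lemma}\label{lem:flow}
Let $f$ be admissible. The flow $\phi_{s,t}$ of $\dd x=f(x)\dd\RZ$ consists of $C^3$ diffeomorphisms, with inverses $\psi_{s,t}$. Both maps and their first three derivatives are continuous in $(t,x)$. With $h=t-s$,
\begin{gather}
\|D^k(\phi_{s,t}-\mathrm{id})\|_\infty+\|D^k(\psi_{s,t}-\mathrm{id})\|_\infty\le Ch^\gamma\qquad(k=1,2,3),\label{eq:flow1}\\
|\phi_{s,t}(x)-x-f(x)\delta Z_{s,t}-(Df\,f)(x)\ZZ_{s,t}|\le C(1+|x|)h^{3\gamma},\label{eq:flow2}\\
|D\phi_{s,t}(x)-I-Df(x)\delta Z_{s,t}|\le Ch^{2\gamma}.\label{eq:flow3}
\end{gather}
\end{lemma}

\begin{proof}
This is standard, and we recall the reason. For a field in $C^3_b$, the rough differential equation has a unique solution, whose second-order expansion has remainder $O(h^{3\gamma})$. The scheme obtained by dropping that remainder converges to the solution. Both statements are uniform in the initial point \cite{Dav}, \cite[Ch.~8]{FH}.

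For $f\in C_b^6$, apply this to the system for $(\phi,D\phi,D^2\phi,D^3\phi)$, with the last three variables cut off away from $(I,0,0)$. Its field is in $C_b^3$, and the cut-off is inactive on short intervals. Its scheme consists of the scheme for $\phi$ and the first three derivatives of that scheme. This proves the claims about $\phi$ on short intervals. The inverse function theorem gives those about $\psi$, and composition extends them to $[0,T]$. For linear $f$ the flow is linear, and the same expansion applies to its matrix.
\end{proof}

In particular,
\begin{equation}\label{eq:UV}
|\psi_{s,t}(x)-\psi_{s,t}(y)-(x-y)|\le C(t-s)^\gamma|x-y| .
\end{equation}

\subsection{The It\^o form of the equation}

Let $S$ be a continuous semimartingale. We say that $X$ is \emph{driven by $S$} if, for all $s\le t$,
\begin{equation}\label{eq:itoform}
\psi_{s,t}(X_t)=X_s+\int_s^tD\psi_{s,r}(X_r)\dd S_r+\frac12\int_s^tD^2\psi_{s,r}(X_r):\dd\langle S\rangle_r .
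\end{equation}
If this holds for one $s_0$, it holds for every $s\ge s_0$. This follows from It\^o's formula, since $\psi_{s,t}=\phi_{s_0,s}\circ\psi_{s_0,t}$.

\begin{lemma}\label{lem:itoform}
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=2.2em]
\item Let $X$ be an $L_2$-conditional solution, and let $\tau$ be a stopping time with $|X_r|\le R$ for $r<\tau$. Let $\hat f\in C_b^6$ agree with $f$ near $\{|x|\le R\}$. Then \eqref{eq:itoform} holds on $\{t<\tau\}$, with the flow of $\hat f$ and the $S$ of Definition~\ref{def:sol}.
\item Let $f$ be admissible, $b,\sigma$ bounded and $X_0$ deterministic. If $X$ is driven by the $S$ of Definition~\ref{def:sol}, then it is an $L_m$-conditional solution and $\sup_t|X_t|\in L_m$, for every $m\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the uniform partition $(t_k)$ of $[s,t]$ with mesh $h$. Put
\[
\xi_k=\phi_{t_k,t_{k+1}}(X_{t_k}),\qquad \delta S_k=\delta S_{t_k,t_{k+1}},\qquad
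\hat J_k=\one_{\{t_k<\tau\}}(X_{t_{k+1}}-\xi_k-\delta S_k).
\]
By \eqref{eq:flow2}, $\hat J_k=\one_{\{t_k<\tau\}}J_{t_k,t_{k+1}}+O(h^{3\gamma})$. By \eqref{eq:moduli} and $3\gamma>1$, both $\sum_k\|\hat J_k\|_{L_2}^2$ and $\sum_k\|\E_{t_k}\hat J_k\|_{L_2}$ tend to $0$. Hence $\sum_kG_k\hat J_k\to0$ in $L_2$ whenever the $G_k$ are $\mathcal F_{t_k}$-measurable and uniformly bounded.

On $\{t<\tau\}$ the flow property gives
\[
\psi_{s,t_{k+1}}(X_{t_{k+1}})-\psi_{s,t_k}(X_{t_k})
=\psi_{s,t_{k+1}}(\xi_k+\delta S_k+\hat J_k)-\psi_{s,t_{k+1}}(\xi_k).
\]
Expand to second order about $\xi_k$ and sum over $k$. The coefficients $D^j\psi_{s,t_{k+1}}(\xi_k)$, $j=1,2$, are bounded and $\mathcal F_{t_k}$-measurable. As step processes they converge uniformly to $D^j\psi_{s,r}(X_r)$, almost surely. So the terms containing only $\delta S_k$ converge in probability to the integrals in \eqref{eq:itoform}. The first-order term in $\hat J_k$ vanishes in the limit by the previous paragraph. The other terms vanish because $\sum|\hat J_k|^2\to0$ and $\max|\delta S_k|\to0$ in probability, while $\sum|\delta S_k|^2$ is bounded in probability.

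(ii) The process $\psi_{0,t}(X_t)$ is an It\^o process with bounded coefficients, which gives the moments. Put $h=t-s$ and write $\psi_{s,t}(X_t)=X_s+\delta S_{s,t}+\zeta$. By \eqref{eq:itoform} and \eqref{eq:flow1}, $\|\zeta\|_{L_m}\le C_mh^{\gamma+1/2}$ and $|\E_s\zeta|\le Ch^{\gamma+1}$. Apply $\phi_{s,t}$, expand about $X_s$, and use \eqref{eq:flow1} and \eqref{eq:flow2}:
\[
J_{s,t}=(D\phi_{s,t}(X_s)-I)\delta S_{s,t}+D\phi_{s,t}(X_s)\zeta+O\big(h^\gamma|\delta S_{s,t}+\zeta|^2+(1+|X_s|)h^{3\gamma}\big).
\]
Thus $\|J_{s,t}\|_{L_m}\le C_mh^{\gamma+1/2}$ and $\|\E_sJ_{s,t}\|_{L_m}\le C_mh^{3\gamma}$.
\end{proof}

\section{Pathwise uniqueness}\label{sec:uniq}

In this section $X$ and $Y$ are two $L_2$-conditional solutions with $X_0=Y_0$, and $U=X-Y$. We fix $R$ and let $\tau$ be the first time at which $|X|\vee|Y|\ge R$. It suffices to prove that $U=0$ before $\tau$. The flow is that of a cut-off $\hat f$ as in Lemma~\ref{lem:itoform}(i), and constants may depend on $R$.

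\subsection{Diagonal rough fields}

\begin{theorem}\label{thm:diag}
Let $f\in C^6$ be diagonal, that is, $f_i(x)=q_i(x_i)$. Let Assumption~\ref{ass:ito} and \eqref{eq:D} hold, with $\int_0\rho^{-2}=\infty$. Then pathwise uniqueness holds for \eqref{eq:rsde}.
\end{theorem}

For a nonlinear flow, the It\^o correction in \eqref{eq:itoform} is a drift with only the regularity of $|\sigma_i|^2$. So \cite{YW} does not apply to the transformed equation. However, the difference of the two corrections is a bounded multiple of the difference of the diffusion coefficients, up to a Lipschitz term. An exponential weight then removes it.

\begin{proof}
Cut off $f$ coordinatewise. Then $\psi_{0,t}(x)=(\psi^i_t(x_i))_i$. The derivative $\partial\psi_t^i$ is bounded above and away from zero, and $\kappa^i_t=\partial^2\psi^i_t/(\partial\psi^i_t)^2$ is bounded and Lipschitz. Put
\[
V^i=\psi^i(X^i)-\psi^i(Y^i),\qquad p_i=\partial\psi^i(X^i)\sigma_i(X),\qquad \bar p_i=\partial\psi^i(Y^i)\sigma_i(Y),\qquad \Sigma_i=p_i-\bar p_i .
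\]
Then $|V^i|$ is comparable to $|U^i|$. Before $\tau$, the concavity of $\rho$ gives $|\Sigma_i|\le C\rho(|V^i|)$. The difference of the It\^o corrections is one half of
\[
\kappa^i(X^i)|p_i|^2-\kappa^i(Y^i)|\bar p_i|^2
=\kappa^i(X^i)(p_i+\bar p_i)\cdot\Sigma_i+\big(\kappa^i(X^i)-\kappa^i(Y^i)\big)|\bar p_i|^2 .
\]
By Lemma~\ref{lem:itoform}(i) we therefore have, before $\tau$,
\[
\dd V^i=\Sigma_i\cdot(\dd B+\xi_i\dd t)+\beta_i\dd t,\qquad |\xi_i|\le C,\quad |\beta_i|\le C|V|_1 .
\]
Stop $V$ at $\tau$, and set the coefficients to zero from then on.

Since $\int_0^T\one_{\{V^i>0\}}\rho(V^i)^{-2}\dd\langle V^i\rangle<\infty$, the occupation formula and \eqref{eq:YW} show that $V^i$ has no local time at $0$; see \cite{LeG} or \cite[Lem.~IX.3.3]{RY}. Let $\mathcal E_i$ be the stochastic exponential of $-\int\xi_i\cdot\dd B$. Tanaka's formula and the product rule give
\[
\dd(\mathcal E_i|V^i|)=\mathcal E_i\operatorname{sgn}(V^i)\beta_i\dd t+\dd(\text{local martingale}).
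\]
Stop also when some $\mathcal E_i$ leaves $(1/k,k)$. Up to that time the drift of $\sum_i\mathcal E_i|V^i|$ is at most $Ck^2\sum_i\mathcal E_i|V^i|$. Gr\"onwall's lemma shows that this sum vanishes, and we let $k\to\infty$.
\end{proof}

\subsection{Arbitrary rough fields}

\begin{theorem}\label{thm:test}
Let $f\in C^6$. Let Assumption~\ref{ass:ito} and \eqref{eq:Dprime} hold, with
\[
\int_0r^{1-2\gamma}\rho(r)^{2\gamma-2}\dd r=\infty .
\]
Then pathwise uniqueness holds for \eqref{eq:rsde}.
\end{theorem}

\begin{proof}
If $L(r)$ is bounded, we may replace $\rho$ by $\rho_{1/2}$, which also satisfies the test. So assume that $L(r)\to\infty$ as $r\downarrow0$. Put $u(t)=\E[\one_{\{t<\tau\}}|U_t|_1]$.

\smallskip
\emph{Step 1: one time step.} Let $\eps$ be small, $L=L(\eps)$ and $h=L^{-2}$. We claim that
\begin{equation}\label{eq:onestep}
u(t)\le(1+Ch^\gamma)u(s)+C\eps\qquad(0\le t-s\le h),
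\end{equation}
with $C$ independent of $\eps$.

By Lemma~\ref{lem:itoform}(i), $\psi_{s,t}(X_t)-\psi_{s,t}(Y_t)$ agrees on $\{t<\tau\}$ with an It\^o process
\[
V_t=\one_{\{s<\tau\}}U_s+\int_s^t\Sigma\dd B+\int_s^t\beta\dd r,
\]
whose coefficients vanish from $\tau$ on. Before $\tau$, \eqref{eq:flow1} and \eqref{eq:Dprime} give
\[
|\Sigma_i|\le C\big(\rho(|U^i|)+|U|+h^\gamma\rho(|U|)\big),\qquad |\beta|\le C\big(|U|+h^\gamma\rho(|U|)\big).
\]
Now use \eqref{eq:concave}, the bound $|U-V|\le Ch^\gamma|V|$ from \eqref{eq:UV}, and $Lh^\gamma=L^{1-2\gamma}\ge1$. We obtain
\[
|\Sigma_i|\le CL\big(|V^i|+h^\gamma|V|+\eps\big),\qquad |\beta|\le CL\big(h^\gamma|V|+\eps\big).
\]
Since $L^2h=1$, Gr\"onwall's lemma gives $\E_s|V_t|^2\le C(|V_s|^2+\eps^2)$.

Let $\eta=h^\gamma|V_s|+\eps$, which is $\mathcal F_s$-measurable. Then $\E_s(h^\gamma|V_t|+\eps)^2\le C\eta^2$. The function $g(v)=(v^2+\eta^2)^{1/2}$ satisfies $|g'|\le1$, $g''\le1/\eta$ and $v^2g''(v)\le\eta$. Hence
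\[
\E_s\big[g''(V^i)|\Sigma_i|^2\big]\le CL^2\eta,\qquad \E_s|\beta|\le CL\eta .
\]
It\^o's formula for $\sum_ig(V^i)$ yields
\[
\E_s|V_t|_1\le|V_s|_1+n\eta+C(L^2+L)h\,\eta\le|V_s|_1+C\eta .
\]
Finally $|U_t|_1\le(1+Ch^\gamma)|V_t|_1$ on $\{t<\tau\}$. Taking expectations proves \eqref{eq:onestep}.

\smallskip
\emph{Step 2: Osgood's argument.} Put
\[
\eps_k=2^{-k},\qquad L_k=L(\eps_k),\qquad h_k=L_k^{-2},\qquad u_k=\eps_kh_k^{-\gamma}=\rho(\eps_k)^{2\gamma}\eps_k^{1-2\gamma}.
\]
The sequence $u_k$ is non-increasing and tends to $0$. The hypothesis gives $\sum_kh_k^{1-\gamma}=\infty$.

Call $k$ \emph{good} if $L_{k+1}\le\frac32L_k$. In that case $u_{k+1}\le\frac34u_k$. Along the other indices $L_k$ grows geometrically, so $\sum h_k^{1-\gamma}$ still diverges over the good ones.

By \eqref{eq:onestep}, $u+u_k$ grows by at most a factor $1+Ch_k^\gamma$ in a step of length at most $h_k$. In a time at most $ch_k^{1-\gamma}$ it therefore grows by at most $\exp(Cc+Ch_k^\gamma)$. For a small fixed $c$ and all large $k$, this factor is at most $\frac87$. So for large good $k$,
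\[
u(s)\le u_{k+1}\quad\Longrightarrow\quad u(t)\le\tfrac87\cdot\tfrac74u_k-u_k=u_k\qquad(0\le t-s\le ch_k^{1-\gamma}).
\]
Fix a large $k$. Start from $u(0)=0\le u_l$ with $l>k$, and apply this implication at the good indices $j=l-1,\dots,k$. At the other indices use $u_{j+1}\le u_j$. We find that $u\le u_k$ up to the time $c\sum h_j^{1-\gamma}$, the sum running over good $j\in[k,l)$. This time exceeds $T$ for large $l$. Letting $k\to\infty$ gives $u=0$.
\end{proof}

\subsection{Strong well-posedness}

\begin{corollary}\label{cor:wp}
Let $\gamma<\frac12$, and let the bracket $\delta Z\otimes\delta Z-2\operatorname{Sym}\ZZ$ be Lipschitz in time. Let $b,\sigma$ be deterministic, continuous and of linear growth, let $Df,D^2f,D^3f$ be bounded, and let the initial law have a moment of order $p>6$. Assume either
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=2.4em]
\item the hypotheses of Theorem~\ref{thm:diag}, with each $(1+|\xi|)|q_i''(\xi)|$ bounded; or
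\item the hypotheses of Theorem~\ref{thm:test}, with $(1+|x|)|D^2f(x)|$ bounded.
\end{enumerate}
Then \eqref{eq:rsde} has a pathwise unique strong solution, and $\sup_t|X_t|\in L_p$.
\end{corollary}

\begin{proof}
Under these growth and curvature conditions, result (A) of \cite{Hub} gives an $L_p$-conditional weak solution with $\sup_t|X_t|\in L_p$. In case (a) it also requires $|\sigma_i|^2\le C(1+|x_i|)(1+|x|)$, which holds because $\sigma_i$ depends on $x_i$ alone. Result (B) of \cite{Hub} states that such a solution is strong if pathwise uniqueness holds.
\end{proof}

For example, $\dd X^i=b_i(X)\dd t+\sqrt{|X^i|}\dd B^i+\sqrt{1+(X^i)^2}\dd\RZ$ is strongly well posed for every Lipschitz $b$.

\section{Non-uniqueness}\label{sec:non}

\subsection{Hypotheses}

\begin{assumption}[Rough driver]\label{ass:rough}
There are $\vartheta\in[\gamma,\frac{2\gamma}{1+\gamma})$ and $c_Z>0$ such that
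\[
\max_{s,t\in I}|v\cdot\delta Z_{s,t}|\ge c_Z|v|\,|I|^\vartheta
\]
for every $v\in\R^{d'}$ and every compact interval $I\subseteq[0,T]$.
\end{assumption}

We put
\begin{equation}\label{eq:lambda}
\lambda=\frac{2\gamma(1-\vartheta)}{\vartheta}\in(1-\gamma,\,2-2\gamma],\qquad
\eps_0=\tfrac14\min\{\lambda+\gamma-1,\ \gamma\lambda\}>0 .
\end{equation}
If $\vartheta=\gamma$, then $\lambda=2-2\gamma$.

\begin{example}\label{ex:W}
Let $Z_t=\sum_{k\ge0}q^{-k\gamma}\cos(q^kt)$ and $\ZZ=\frac12(\delta Z)^2$. This is a $\gamma$-H\"older rough path. Between consecutive extrema of the $k$-th term, that term changes by $2q^{-k\gamma}$. The others together change by at most
\[
q^{-k\gamma}\Big(\frac{\pi}{q^{1-\gamma}-1}+\frac2{q^\gamma-1}\Big).
\]
So Assumption~\ref{ass:rough} holds with $\vartheta=\gamma$ when $q$ is large.
\end{example}

\subsection{The theorem}

In this section $d=n$ and $\sigma$ is a diagonal matrix. The noise in the $i$-th equation is written $\sigma_i(t,X^i)\dd B^i$.

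\begin{theorem}\label{thm:non}
Let $f$ be admissible, let Assumption~\ref{ass:rough} hold, and suppose that $\partial_jf_i(x_0)\ne0$ for some $x_0$ and some $i\ne j$.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=2.4em]
\item There are $a<\infty$ and deterministic, bounded, continuous coefficients, with $b$ Lipschitz in $x$ and $\sigma$ satisfying \eqref{eq:D} for $\rho_a$, such that pathwise uniqueness and uniqueness in law both fail for \eqref{eq:rsde} started at $x_0$.
\end{enumerate}
Suppose in addition that $\partial_if_j(x_0)\ne0$, and let $\rho$ be a modulus.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=2.4em,start=2]
\item If $\int_0\log\log(1/r)\,r^{\lambda-1}\rho(r)^{-\lambda}\dd r<\infty$, then the conclusion of {\normalfont(i)} holds with $b=0$ and with the modulus $\rho$.
\item If $\int_0r^{\lambda-1}\rho(r)^{-\lambda}\dd r<\infty$, then pathwise uniqueness fails on some stochastic basis, for $b=0$ and a bounded progressively measurable $\sigma$ satisfying \eqref{eq:D}.
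\end{enumerate}
\end{theorem}

For $\vartheta=\gamma$, the hypothesis of (iii) is exactly the negation of \eqref{eq:test}.

All our coefficients will vanish along $Y_t=\phi_{0,t}(x_0)$, so that $Y$ is one solution. We construct a second solution $X$ by making $U=X-Y$ grow from one scale to the next, with noise in one coordinate at a time. When that coordinate is $i$, we write
\[
u^\perp=u-u_ie_i,\qquad P_tu=\sum_{l\ne i}u_l\,\partial_lf_i(Y_t)\in\R^{d'} .
\]
Thus $P_tU_t\cdot\dd Z$ is the push that the other coordinates exert on $U^i$. We have $P_te_i=0$ and $|P_t-P_s|\le C|t-s|^\gamma$. Constants in this section depend on $f$ and $\RZ$, and never on the parameters $L,K,N,\ell,\Delta$ introduced below.

For deterministic bounded coefficients, \eqref{eq:itoform} is an It\^o equation for $\widetilde X_t=\psi_{0,t}(X_t)$. Its coefficients are bounded. They are continuous, or Lipschitz in space, whenever $b$ and $\sigma$ are. In the Lipschitz case there is therefore a unique process $X$ from each starting point, and it is Markov.

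\subsection{Noise in one coordinate}

The first lemma says that noise in coordinate $i$ hardly moves the other coordinates. We write $\|\cdot\|_{p,s}=(\E_s|\cdot|^p)^{1/p}$.

\begin{lemma}\label{lem:stab}
Let $X$ be driven by $Me_i$ on $[s,t]$, where $M_r=\int_s^r\varsigma\dd B^i$. Suppose that $|\varsigma|\le1$, and that $\varsigma_r=0$ whenever $|U^i_r|\ge2\ell$. Put
\[
\sR_r=U_r-U_s-M_re_i,\qquad \sR^*_{s,t}=\sup_{r\in[s,t]}|\sR_r| .
\]
For every $p\ge2$, if $h=t-s$ is small enough depending on $p$, then
\begin{gather}
\|\sR^*_{s,t}\|_{p,s}\le C_ph^\gamma(\ell+|U_s|),\qquad \big\|\sup_{r\in[s,t]}|U_r|\big\|_{p,s}\le C_p(\ell+|U_s|),\label{eq:stab1}\\
\big|\E_sU^i_t-U^i_s-P_sU_s\cdot\delta Z_{s,t}\big|\le Ch^\gamma\big(|U^i_s|+h^\gamma|U_s|+(\ell+|U_s|)^2\big).\label{eq:stab2}
\end{gather}
\end{lemma}

\begin{proof}
The martingale $M$ is constant on each interval on which $|U^i|>2\ell$. At all other times $|M|\le2\ell+|U_s|+\sR^*$. Hence this bound holds throughout. Put $Q=\langle M\rangle_t$, so that $Q\le1$. By the Burkholder--Davis--Gundy inequality,
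\begin{equation}\label{eq:QU}
\|Q^{1/2}\|_{p,s}+\big\|\sup|U|\big\|_{p,s}\le C_p\big(\ell+|U_s|+\|\sR^*\|_{p,s}\big).
\end{equation}
Let $V_r=\psi_{s,r}(X_r)-Y_s$. By \eqref{eq:itoform},
\[
V_r=U_s+M_re_i+\int_s^r(\partial_i\psi-e_i)\dd M+\frac12\int_s^r\partial_i^2\psi\dd\langle M\rangle .
\]
Both integrands are $O(h^\gamma)$, and $|U-V|\le Ch^\gamma|U|$ by \eqref{eq:UV}. Since $Q\le Q^{1/2}$, it follows that $\|\sR^*\|_{p,s}$ is at most $C_ph^\gamma$ times the left side of \eqref{eq:QU}. It is finite because $\varsigma$ is bounded. For small $h$ we can absorb it, which gives \eqref{eq:stab1}.

Next, $U_t=\phi_{s,t}(Y_s+V_t)-\phi_{s,t}(Y_s)=D\phi_{s,t}(Y_s)V_t+O(h^\gamma|V_t|^2)$ and $\E_sV_t=U_s+O(h^\gamma\E_sQ)$. Both $\E_s|V_t|^2$ and $\E_sQ$ are at most $C(\ell+|U_s|)^2$. Now \eqref{eq:flow3} gives \eqref{eq:stab2}.
\end{proof}

\subsection{Amplification}

For $z>0$ let
\[
\chi_z(u)=\min\{|u|,(z-|u|)^+\}.
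\]
This function is $1$-Lipschitz, and vanishes at $0$ and outside $(-z,z)$. Given $s,L,\ell,\Delta$ and an integer $N\ge1$, put
\[
s_k=s+k\Delta,\qquad z_k=(2-k/N)\ell,\qquad \theta(t)=\min\big\{1,\ 2L^2\operatorname{dist}(t,\{s_0,\dots,s_N\})\big\}.
\]
A \emph{stage in coordinate $i$} is the equation on $[s,s_N]\subseteq[0,T]$ with no drift, no noise in the other coordinates, and
\begin{equation}\label{eq:stage}
\sigma_i(t,x_i)=L\,\theta(t)\,\chi_{z_k}(x_i-Y^i_t),\qquad t\in[s_{k-1},s_k],\quad k=1,\dots,N .
\end{equation}
We call $[s_{k-1},s_k]$ the $k$-th \emph{trial}. The coefficient is continuous, vanishes at both ends of the stage, and takes values in $[0,L\ell]$. By \eqref{eq:concave},
\begin{equation}\label{eq:stagemod}
|\sigma_i(t,u)-\sigma_i(t,u')|\le L\min\{|u-u'|,\ell\}\le\rho(|u-u'|)\qquad\text{if }L\le\rho(\ell)/\ell .
\end{equation}

\begin{proposition}\label{prop:amp}
There are $c_*\in(0,1)$ and $C_*,L_*\ge1$ with the following property. Let
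\begin{equation}\label{eq:param}
L\ge L_*,\quad K\ge1,\quad N\le L^{\eps_0},\quad \ell\le L^{-1},\quad C_*K^{1/\vartheta}L^{-\lambda}\le\Delta\le L^{\eps_0-\lambda}.
\end{equation}
Run a stage from a deterministic $U_s$ with $|U_s|\le\ell$ and $|P_sU_s|\ge\ell/K$. Then, with probability at least $1-e^{-c_*N}-L^{-2}$,
\begin{equation}\label{eq:success}
\ell/2\le|U^i_{s'}|\le3\ell,\qquad |(U_{s'}-U_s)^\perp|\le\ell/K
\end{equation}
at $s'=s_N$. The same holds at a stopping time $s'\in\{s_1,\dots,s_N\}$ with $\E[s'-s]\le\Delta/c_*$.
\end{proposition}

\begin{proof}
Put $h=L^{-2}$ and $\eta=L^{-2\eps_0}$. By \eqref{eq:param}, $K\le K^{1/\vartheta}\le L^{\eps_0}$ and $\Delta/h\ge L^{2-\lambda}$. Also $L\ell\le1$, so Lemma~\ref{lem:stab} applies on every subinterval of the stage once $L_*$ is large.

Steps~1--3 concern a single trial, which we write as $[s,s+\Delta]$, with $\chi=\chi_z$ and $z\in[\ell,2\ell]$. We assume there only that the deterministic starting point satisfies $|U_s|\le4\ell$, and that $v:=P_sU_s$ satisfies $|v|\ge\ell/(2K)$. We prove that
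\begin{equation}\label{eq:trial}
\Prob\big(|U^i_{s+\Delta}|\ge z-\eta\ell\big)\ge c_* .
\end{equation}
By \eqref{eq:stab1}, $\|\sup|U|\|_{L_2}\le C\ell$ and $\E\,\sR^*_{s,s+\Delta}\le C\Delta^\gamma\ell$ on the trial.

\smallskip
\emph{Step 1: the noise keeps $U^i$ near the zeros of $\chi$.} Let $m(t)=\E\,\chi(U^i_t)^{1/2}$. We show that
\begin{equation}\label{eq:conc}
m(t)\le C(\ell h^\gamma)^{1/2}\qquad\text{for }t\in[s+\Delta/2,s+\Delta].
\end{equation}
On a subinterval $[t,t+h]$ of the trial, let $\widehat U$ solve $\dd\widehat U=L\theta\chi(\widehat U)\dd B^i$ with $\widehat U_t=U^i_t$. Since $L^2h=1$, Gr\"onwall's lemma and \eqref{eq:stab1} give
\[
\|U^i_{t+h}-\widehat U_{t+h}\|_{L_2}\le C\|\sR^*_{t,t+h}\|_{L_2}\le C\ell h^\gamma .
\]
As $\chi$ is Lipschitz, $\widehat U$ either stays at a zero of $\chi$ or stays in one of $(0,z)$ and $(-z,0)$. On these intervals $(\chi^{1/2})''\le-\frac14\chi^{-3/2}$ in the sense of measures. By the It\^o--Tanaka formula,
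\[
\exp\Big(\frac{L^2}8\int_t^r\theta^2\Big)\chi(\widehat U_r)^{1/2}
\]
is a supermartingale. Moreover $\int_t^{t+h}\theta^2\ge h/2$, and $\chi^{1/2}$ is $\frac12$-H\"older with constant $1$. Hence
\[
m(t+h)\le e^{-1/16}m(t)+C(\ell h^\gamma)^{1/2}.
\]
Now $m\le\ell^{1/2}$, and at least $L^{2-\lambda}/2-1$ steps fit before any $t\ge s+\Delta/2$. Since $\lambda<2$, iteration proves \eqref{eq:conc}.

\smallskip
\emph{Step 2: the oscillations of $Z$ add up.} Define a coarser mesh $\bar h$ by $\bar h^\vartheta=C_1Kh^\gamma$, with $C_1$ to be chosen. Since $2\gamma/\vartheta=\lambda+2\gamma$,
\[
\bar h=(C_1K)^{1/\vartheta}L^{-\lambda-2\gamma}.
\]
By \eqref{eq:lambda} and \eqref{eq:param}, for any fixed $C_1$ and large $L_*$,
\begin{equation}\label{eq:small}
\bar h\le\Delta/2,\qquad \bar h\,h^{1/2}\le h,\qquad \bar h\,\Delta\le h .
\end{equation}
Divide $[s+\Delta/2,s+\Delta]$ into equal intervals of length between $\bar h/2$ and $\bar h$. In each of them add a maximum point and a minimum point of $v\cdot Z$. The resulting partition $\pi$ has at most $3\Delta/\bar h$ intervals. With $w_{t,t'}=v\cdot\delta Z_{t,t'}$, Assumption~\ref{ass:rough} gives
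\begin{equation}\label{eq:var}
\sum_{[t,t']\in\pi}|w_{t,t'}|\ge c\,\frac{\Delta}{\bar h}\,\frac\ell K\,\bar h^\vartheta=c\,C_1\frac\Delta{\bar h}\,\ell h^\gamma .
\end{equation}

Let $\tau$ be the first point of $\pi$ at which $|U^i|\ge z/2$, with $\tau=\infty$ if there is none. We claim that $\Prob(\tau<\infty)>\frac12$. Suppose not. Then $\Prob(t<\tau)\ge\frac12$ at every point $t$ of $\pi$. On $\{t<\tau\}$ we have $|U^i_t|=\chi(U^i_t)\le\ell$.

For $[t,t']\in\pi$ write $\E_tU^i_{t'}=U^i_t+w_{t,t'}+\zeta_{t,t'}$. By \eqref{eq:stab2},
\[
|\zeta_{t,t'}|\le C\bar h^\gamma\big(|U^i_t|+|P_tU_t-v|+\bar h^\gamma|U_t|+(\ell+|U_t|)^2\big).
\]
By \eqref{eq:conc}, $\E[\one_{\{t<\tau\}}|U^i_t|]\le\ell^{1/2}m(t)\le C\ell h^{\gamma/2}$. Since $P_te_i=0$, we have $P_tU_t-v=(P_t-P_s)U_s+P_t\sR_t$, whose $L_1$ norm is at most $C\Delta^\gamma\ell$. Using $\ell\le h^{1/2}$ and \eqref{eq:small}, we obtain
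\begin{equation}\label{eq:zeta}
\E[\one_{\{t<\tau\}}|\zeta_{t,t'}|]\le C\ell\,\bar h^\gamma(h^{\gamma/2}+\Delta^\gamma)\le C\ell h^\gamma,
\end{equation}
with $C$ independent of $C_1$.

For real $u,w$,
\[
|u+w|-|u|\ge|w|-2\min\{|u|,|w|\}\ge|w|-2|u|^{1/2}|w|^{1/2}.
\]
Combining this with conditional Jensen, \eqref{eq:conc} and \eqref{eq:zeta} gives
\begin{align*}
\E\big[\one_{\{t<\tau\}}(|U^i_{t'}|-|U^i_t|)\big]
&\ge\tfrac12|w_{t,t'}|-2|w_{t,t'}|^{1/2}m(t)-C\ell h^\gamma\\
&\ge\tfrac14|w_{t,t'}|-C\ell h^\gamma .
\end{align*}
Sum over $\pi$. The left side telescopes, and is at most $\E\sup|U|\le C\ell$. By \eqref{eq:var},
\[
C\ge\big(\tfrac14cC_1-C\big)\frac{\Delta h^\gamma}{\bar h}.
\]
Fix $C_1$ so that the bracket is at least $1$. Then
\[
C\ge\Delta h^\gamma/\bar h=\Delta L^\lambda(C_1K)^{-1/\vartheta}\ge C_*C_1^{-1/\vartheta}.
\]
This is false for large $C_*$, and the claim follows.

\smallskip
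\emph{Step 3: reaching the edge.} We have $U^i=U^i_s+M+\sR^i$ with $M$ a martingale. Optional sampling and Step~2 give
\[
\E|U^i_{s+\Delta}|\ge\E\big[\one_{\{\tau<\infty\}}|U^i_\tau|\big]-2\E\,\sR^*_{s,s+\Delta}\ge z/4-C\Delta^\gamma\ell\ge\ell/5 .
\]
Let $E_1$ be the event in \eqref{eq:trial} and let $E_2=\{\chi(U^i_{s+\Delta})\ge\eta\ell\}$. Outside $E_1\cup E_2$ we have $|U^i_{s+\Delta}|<\eta\ell$. By Cauchy--Schwarz,
\[
\ell/5\le\eta\ell+C\ell\big(\Prob(E_1)+\Prob(E_2)\big)^{1/2}.
\]
By \eqref{eq:conc}, $\Prob(E_2)\le C(h^\gamma/\eta)^{1/2}$, which tends to $0$ as $L\to\infty$ because $\eps_0<\gamma$. This proves \eqref{eq:trial}.

\smallskip
\emph{Step 4: repeating the trial.} We return to the whole stage. Let $G_k=\{\sR^*_{s,s_k}\le\eta\ell\}$, a decreasing sequence of events with $G_k\in\mathcal F_{s_k}$. By \eqref{eq:lambda} and \eqref{eq:param}, $(N\Delta)^\gamma\le\eta L^{-\eps_0}$. So \eqref{eq:stab1} at $p=3/\eps_0$ gives $\Prob(G_N^c)\le CL^{-3}\le L^{-2}$.

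On $G_k$ and up to time $s_k$, the vector $U^\perp$ stays within $\eta\ell\le\ell/K$ of $U_s^\perp$. Also $U^i$ changes by at most $2\eta\ell$ over any interval on which the noise vanishes. In particular $|U^i|\le(2+2\eta)\ell\le3\ell$. It follows that, on $G_k$,
\[
|U_{s_k}|\le4\ell,\qquad |P_{s_k}U_{s_k}|\ge\ell/K-C\eta\ell\ge\ell/(2K).
\]
Say that trial $k$ \emph{succeeds} if $|U^i_{s_k}|\ge z_k-\eta\ell$. By \eqref{eq:trial} and the Markov property, on $G_{k-1}$ it does so with conditional probability at least $c_*$. Hence
\begin{equation}\label{eq:geom}
\Prob\big(G_k\cap\{\text{none of the trials }1,\dots,k\text{ succeeds}\}\big)\le(1-c_*)^k .
\end{equation}

Suppose that $G_N$ holds and that trial $k$ succeeds. If $k<N$, the noise after $s_k$ vanishes as long as $|U^i|\ge z_{k+1}=z_k-\ell/N$. Since $3\eta<1/N$, the process never returns to that level. In all cases, therefore, $|U^i|\ge z_k-3\eta\ell\ge\ell/2$ on $[s_k,s_N]$. So \eqref{eq:success} holds at $s_k$ and at $s_N$. With \eqref{eq:geom} this proves the first assertion.

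For the second, let $s'=s_\nu$, where $\nu$ is the first $k$ such that trial $k$ succeeds, or $G_k$ fails, or $k=N$. By \eqref{eq:geom}, $\E\nu\le1/c_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}\label{sub:proof}

Choose $T_0>0$ and $\mu\in(0,1]$ such that $|\partial_jf_i(Y_t)|\ge\mu$ on $[0,T_0]$. In (ii) and (iii) we require the same of $\partial_if_j$. Put $N_k=\lceil(2/c_*)\log k\rceil$, so that $e^{-c_*N_k}\le k^{-2}$. All constructions use indices $k\ge k_0$, with $k_0$ large.

\subsubsection*{Step 1: entrance from zero}

Suppose that we have the following data:
\begin{itemize}[leftmargin=1.6em]
\item times $t_k\downarrow0$;
\item deterministic, bounded, continuous $b,\sigma$ which vanish along $Y$ and are Lipschitz in $x$ on each $[t_k,T]$;
\item non-empty closed sets $\mathcal A_k\not\ni0$ with $\sup_{u\in\mathcal A_k}|u|\to0$;
\item summable numbers $p_k$ such that $\Prob(U_{t_k}\notin\mathcal A_k)\le p_k$ whenever the equation starts at time $t_{k+1}$ with $U_{t_{k+1}}\in\mathcal A_{k+1}$.
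\end{itemize}
We show that both kinds of uniqueness then fail.

Start a solution $X^\kappa$ at time $t_\kappa$ with $U^\kappa_{t_\kappa}\in\mathcal A_\kappa$. Extend $\widetilde X^\kappa_t=\psi_{0,t}(X_t^\kappa)$ as a constant to $[0,t_\kappa]$. This constant tends to $x_0$ as $\kappa\to\infty$. The It\^o equation for $\widetilde X$ has bounded continuous coefficients. So the laws of $\widetilde X^\kappa$ are tight, and any limit solves its martingale problem from $x_0$.

Let $\widetilde X$ be a corresponding weak solution. By Lemma~\ref{lem:itoform}(ii), $X_t=\phi_{0,t}(\widetilde X_t)$ solves \eqref{eq:rsde}. Since $\mathcal A_k$ is closed, the Markov property of $X^\kappa$ and the portmanteau theorem give
\[
\Prob(U_{t_k}\notin\mathcal A_k)\le\sum_{l\ge k}p_l\longrightarrow0 .
\]
Hence $\Prob(X=Y)=0$. The deterministic path $Y$ is a solution on the same basis, with the same initial value and a different law.

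\subsubsection*{Step 2: proof of (ii)}

Let $i_k$ alternate between $i$ and $j$. For a constant $\Lambda\ge5$ put
\[
\ell_k=\Lambda^{-k},\qquad L_k=L(\ell_k),\qquad K=4\Lambda/\mu,\qquad \Delta_k=C_*K^{1/\vartheta}L_k^{-\lambda},
\]
and
\[
\mathcal A_k=\big\{u:\ \ell_k/2\le|u_{i_k}|\le3\ell_k,\ \ |u-u_{i_k}e_{i_k}|\le5\ell_{k+1}\big\}.
\]
Let $u\in\mathcal A_{k+1}$, and take $P_t$ in the coordinate $i_k$. If $\Lambda$ is large, depending only on $\mu$ and $\|Df\|_\infty$, then for $t\le T_0$
\[
|u|\le4\ell_{k+1}\le\ell_k,\qquad |P_tu|\ge\tfrac12\mu\ell_{k+1}-5\|Df\|_\infty\ell_{k+2}\ge\ell_k/K .
\]
Also $\ell_k/K\le\ell_{k+1}$. So if a stage in coordinate $i_k$ with $\ell=\ell_k$ starts in $\mathcal A_{k+1}$ and satisfies \eqref{eq:success}, it ends in $\mathcal A_k$.

The hypothesis of (ii) gives $\sum_kL_k^{-\lambda}\log k<\infty$. As $L_k$ is non-decreasing, $L_k^\lambda\ge k$ for large $k$. Moreover $L_k\ell_k=\rho(\ell_k)\to0$. So the parameters $(L_k,K,N_k,\ell_k,\Delta_k)$ satisfy \eqref{eq:param} for large $k$, and
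\[
t_k=\sum_{l\ge k}N_l\Delta_l<\infty .
\]
Choose $k_0$ with $t_{k_0}\le T_0$. On $[t_{k+1},t_k]$ run the stage with these parameters in coordinate $i_k$. Set $\sigma=0$ at $t=0$ and after $t_{k_0}$.

This $\sigma$ has modulus $\rho$ by \eqref{eq:stagemod}. It is continuous, also at $t=0$, since it is at most $\rho(\ell_k)$ on the $k$-th stage. By Proposition~\ref{prop:amp}, Step~1 applies with $p_k=k^{-2}+L_k^{-2}$. These numbers are summable because $\lambda<2$.

\subsubsection*{Step 3: proof of (iii)}

Keep the parameters of Step~2. Now only $\sum_k\Delta_k<\infty$ is known. This still gives \eqref{eq:param} for large $k$, the summability of $p_k$, and $N_k\Delta_k\to0$. We end each stage at the stopping time of Proposition~\ref{prop:amp}.

For $\kappa>k_0$, start $X^\kappa$ at time $0$ from $x_0+\ell_\kappa e_{i_\kappa}$. Run the stages $k=\kappa-1,\dots,k_0$ one after another. Begin stage $k$ only if $U^\kappa\in\mathcal A_{k+1}$ and the current time is at most $T_0/2$. Otherwise, and after the last stage, switch the noise off for good. For large $k_0$ all stages lie in $[0,T_0]$. Their starting times take finitely many values, so the proposition applies conditionally.

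The probability that some stage is begun and fails is at most $\sum_{k\ge k_0}p_k$. The expected total running time is at most $c_*^{-1}\sum_{k\ge k_0}\Delta_k$. By Markov's inequality we can therefore fix $k_0$ so that, for all $\kappa$,
\begin{equation}\label{eq:half}
\Prob\big(\sup_t|U^\kappa_t|\ge\ell_{k_0}/2\big)\ge\tfrac12 .
\end{equation}

Let $\bar\rho=\min\{\rho,1\}$. The process $X^\kappa$ is driven by a continuous martingale $M^\kappa$ with orthogonal components. Their brackets $Q^{\kappa,l}$ satisfy $\dd Q^{\kappa,l}\le\bar\rho(|U^{\kappa,l}|)^2\dd t$, by \eqref{eq:stagemod}. So the triples $(\widetilde X^\kappa,M^\kappa,Q^\kappa)$ are tight. Let $(\widetilde X,M,Q)$ be a limit in law, and put $X_t=\phi_{0,t}(\widetilde X_t)$.

Then $M$ is a continuous martingale for the filtration of the triple, with orthogonal components and brackets $Q^l$. The bound on $\dd Q^l$ and \eqref{eq:half} pass to the limit. So does \eqref{eq:itoform} at $s=0$, by the convergence theorem for stochastic integrals \cite{KP}: the integrands are bounded continuous functions of $(t,\widetilde X^\kappa_t)$, and the brackets are uniformly Lipschitz. Thus $X_0=x_0$ and $X$ is driven by $M$.

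On an extension of the basis, $M^l=\int\varsigma_l\dd B^l$ for a Brownian motion $B$ and progressively measurable $\varsigma_l$ with $0\le\varsigma_l\le\bar\rho(|U^l|)$. With the convention $0/0=0$, define
\[
\sigma_l(t,\omega,x_l)=\frac{\varsigma_l(t,\omega)}{\bar\rho(|U^l_t(\omega)|)}\ \bar\rho(|x_l-Y^l_t|).
\]
This coefficient satisfies \eqref{eq:D}, since $\bar\rho$ is subadditive. By Lemma~\ref{lem:itoform}(ii), both $X$ and $Y$ solve \eqref{eq:rsde}. They differ with probability at least $\frac12$.

\subsubsection*{Step 4: proof of (i)}

Here every stage is in coordinate $i$, and a Lipschitz drift carries the gain back to coordinate $j$. Put
\[
\ell_k=(k!)^{-3},\qquad K_k=8(k+1)^5/\mu,\qquad L_k=k^a,\qquad \Delta_k=L_k^{\eps_0-\lambda}.
\]
Choose $a$ so large that \eqref{eq:param} holds for large $k$ and $\sum_k(N_k\Delta_k+L_k^{-2})<\infty$. Let $t_k=\sum_{l\ge k}(N_l\Delta_l+l^{-2})$ and
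\[
\mathcal A_k=\big\{u:\ |u|\le4\ell_k,\ \ |P_{t_k}u|\ge\tfrac18\mu k^{-2}\ell_k\big\}.
\]
This set contains $\ell_ke_j$. The interval $[t_{k+1},t_k]$ consists of a stage with the $k$-th parameters, followed by a noiseless interval $[s,t_k]$ of length $k^{-2}$. On the latter we use the drift
\[
b(t,x)=\pm\,\theta_k(t)\,\Pi_k(x_i-Y^i_t)\,e_j .
\]
Here $\theta_k$ is the tent function of height $1$ on $[s,t_k]$, and $\Pi_k$ is the projection onto $[-4\ell_k,4\ell_k]$. The sign is chosen so that
\begin{equation}\label{eq:sign}
\big|P_{t_k}\big(D\phi_{s,t_k}(Y_s)e_i\pm\tfrac12k^{-2}e_j\big)\big|\ge\tfrac12k^{-2}|P_{t_k}e_j|\ge\tfrac12\mu k^{-2}.
\end{equation}
One of the two signs achieves this, by the triangle inequality. All coefficients are zero at $t=0$ and after $t_{k_0}\le T_0$.

These coefficients are bounded and continuous, and $b$ is $1$-Lipschitz. Since $\log(1/\ell_k)\ge k$, we have $L_k\ell_k\le\rho_a(\ell_k)$. So $\sigma$ has modulus $\rho_a$ by \eqref{eq:stagemod}.

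A point of $\mathcal A_{k+1}$ satisfies the hypotheses of Proposition~\ref{prop:amp} for the $k$-th stage. On the event \eqref{eq:success},
\[
U_s=u\,e_i+O(k^{-3}\ell_k),\qquad \ell_k/2\le|u|\le3\ell_k .
\]
On $[s,t_k]$ the function $V_t=\psi_{s,t}(X_t)-Y_s$ solves $\dot V=\pm\theta_k\Pi_k(U^i)\,\partial_j\psi_{s,t}(X_t)$. Hence $V_t-U_s=O(k^{-2}\ell_k)$, and $U_t-U_s=O(k^{-2\gamma}\ell_k)$ by \eqref{eq:UV}. The projection is therefore inactive, and
\[
V_{t_k}=u\big(e_i\pm\tfrac12k^{-2}e_j\big)+o(k^{-2}\ell_k).
\]
Since $U_{t_k}=D\phi_{s,t_k}(Y_s)V_{t_k}+O(\ell_k^2)$, we obtain
\[
U_{t_k}=u\big(D\phi_{s,t_k}(Y_s)e_i\pm\tfrac12k^{-2}e_j\big)+o(k^{-2}\ell_k).
\]
By \eqref{eq:sign}, $U_{t_k}\in\mathcal A_k$ for large $k$. Step~1 applies with $p_k=k^{-2}+L_k^{-2}$, and the proof is complete. \qed

\begin{remark}[Scope of the results]
We have not optimised the smoothness of $f$: our fields are autonomous and $C^6$, whereas \cite{Hub} allows time-dependent $C^3$ fields. We do not know whether the factor $\log\log(1/r)$ in Theorem~\ref{thm:non}(ii) can be removed. The diffusion coefficients in the counterexamples are degenerate and time-dependent. They do not exclude uniqueness for a particular coefficient with more structure.
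\end{remark}

\section{Fractional and Brownian drivers}\label{sec:random}

Let $Z$ be a fractional Brownian motion with Hurst index $H\in(\frac13,\frac12]$. Almost surely it lifts to a $\gamma$-H\"older rough path for every $\gamma\in(\frac13,H)$ \cite[Ch.~10]{FH}. Almost surely it also satisfies the oscillation bound of Assumption~\ref{ass:rough} for every $\vartheta>H$; see \cite{HP}, and \cite[Ch.~6]{FH} for $H=\frac12$. As $\gamma,\vartheta\to H$ we have $\lambda\to2-2H$. Theorems~\ref{thm:test} and~\ref{thm:non} therefore give the following.

\begin{corollary}
For almost every such path, pathwise uniqueness holds under Assumption~\ref{ass:ito} and \eqref{eq:Dprime}, for every $f\in C^6$ and every modulus $\rho_a$ with $a<1/(2-2H)$. If $a>1/(2-2H)$, and $f$ is admissible with $\partial_jf_i(x_0)\ne0\ne\partial_if_j(x_0)$ for some $i\ne j$, then uniqueness in law fails for $b=0$ and some deterministic diagonal $\sigma$ with modulus $\rho_a$.
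\end{corollary}

For a Brownian driver we can also remove the conditioning, and obtain a statement about ordinary stochastic differential equations.

\begin{corollary}\label{cor:ito}
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=2.2em]
\item Pathwise uniqueness holds for $\dd X=b(t,X)\dd t+\sigma(t,X)\dd B$ under Assumption~\ref{ass:ito} and \eqref{eq:Dprime}, provided that $\int_0\rho(r)^{-1}\dd r=\infty$. This includes $\rho_1$.
\item For every $a>1$ there are deterministic, bounded, continuous $\sigma_1,\sigma_2$ with modulus $\rho_a$ and $\sigma_l(t,0)=0$, such that
\begin{equation}\label{eq:common}
\dd X^1=\sigma_1(t,X^1)\dd B^1+X^2\circ\dd W,\qquad \dd X^2=\sigma_2(t,X^2)\dd B^2+X^1\circ\dd W
\end{equation}
has a non-zero weak solution starting at $0$. Here $B^1,B^2,W$ are independent Brownian motions.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{thm:test} with $f=0$, $\RZ=0$ and $\gamma=\frac12$.

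For (ii), let $f(x)=Fx=(x_2,x_1)$ and $x_0=0$, so that $Y=0$. Choose $\gamma<\frac12<\vartheta<\frac{2\gamma}{1+\gamma}$ and $\eps\in(0,\eps_0]$ with $a(\lambda-\eps)>1$. Take the coefficient of Step~2 of \S\ref{sub:proof}, but with
\[
\Delta_k=L_k^{\eps-\lambda},\qquad N_k=\lceil\log^2k\rceil .
\]
Then $\sum_kN_k\Delta_k<\infty$, and the coefficient does not depend on the driver. For almost every path of $W$, \eqref{eq:param} holds for all large $k$, and the failure probabilities $e^{-c_*N_k}+L_k^{-2}$ are summable.

Let $X^\kappa$ solve \eqref{eq:common} on $[t_\kappa,T]$ from $\ell_\kappa e_{i_\kappa}$, and let it be constant before $t_\kappa$. Apply the product rule to $\exp(-F\delta W_{t_\kappa,t})X^\kappa_t$. Since $B$ is independent of $W$, this shows that, conditionally on $W$, the process $X^\kappa$ satisfies \eqref{eq:itoform} with $Z=W$. Hence
\[
\sup_{\kappa>k}\Prob\big(X^\kappa_{t_k}\notin\mathcal A_k\mid W\big)\longrightarrow0\qquad\text{almost surely as }k\to\infty .
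\]
By dominated convergence the same holds without the conditioning. The coefficients of \eqref{eq:common} are continuous and of linear growth. So the laws of $X^\kappa$ are tight, and every limit is the law of a weak solution from $0$. As in Step~1 of \S\ref{sub:proof}, that solution is almost surely not identically zero.
\end{proof}

\begin{thebibliography}{CDFO13}

\bibitem[Bar82]{Bar} M.~T. Barlow, \emph{One dimensional stochastic differential equations with no strong solution}, J. London Math. Soc. \textbf{26} (1982), 335--347.

\bibitem[BNP26]{BNP} M. Bergerhausen, P. Nikolaev and D.~J. Pr\"omel, \emph{Non-uniqueness for McKean--Vlasov SDEs with H\"older diffusion coefficients}, arXiv:2610.15017.

\bibitem[CDFO13]{CDFO} D. Crisan, J. Diehl, P.~K. Friz and H. Oberhauser, \emph{Robust filtering: correlated noise and multidimensional observation}, Ann. Appl. Probab. \textbf{23} (2013), 2139--2160.

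\bibitem[Dav07]{Dav} A.~M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2007), abm009.

\bibitem[DFJS26]{DFJS} J.~R. Dause, P.~K. Friz, A. Jentzen and J. Song, \emph{Controlled fields, rough stochastic calculus, and It\^o--Wentzell--Alekseev--Gr\"obner identities}, arXiv:2603.05388.

\bibitem[FH20]{FH} P.~K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem[FHL21]{FHL} P.~K. Friz, A. Hocquet and K. L\^e, \emph{Rough stochastic differential equations}, arXiv:2106.10340.

\bibitem[GM13]{GM} P. Graczyk and J. Ma{\l}ecki, \emph{Multidimensional Yamada--Watanabe theorem and its applications to particle systems}, J. Math. Phys. \textbf{54} (2013), 021503.

\bibitem[HP13]{HP} M. Hairer and N.~S. Pillai, \emph{Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths}, Ann. Probab. \textbf{41} (2013), 2544--2598.

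\bibitem[HR26]{HR} E. Hess-Childs and K. Rowan, \emph{Sharp pathwise nonuniqueness for additive SDEs}, arXiv:2604.23883.

\bibitem[Hub26]{Hub} F. Huber, \emph{Systems of rough stochastic differential equations I: weak existence and Yamada--Watanabe}, arXiv:2609.25231.

\bibitem[KP91]{KP} T.~G. Kurtz and P. Protter, \emph{Weak limit theorems for stochastic integrals and stochastic differential equations}, Ann. Probab. \textbf{19} (1991), 1035--1070.

\bibitem[LeG83]{LeG} J.-F. Le Gall, \emph{Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles}, S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. 986, Springer, 1983, 15--31.

\bibitem[RY99]{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem[Swa01]{Swa} J.~M. Swart, \emph{A 2-dimensional SDE whose solutions are not unique}, Electron. Commun. Probab. \textbf{6} (2001), 67--71.

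\bibitem[WY71]{WY} S. Watanabe and T. Yamada, \emph{On the uniqueness of solutions of stochastic differential equations II}, J. Math. Kyoto Univ. \textbf{11} (1971), 553--563.

\bibitem[YW71]{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\end{thebibliography}
\end{document}
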